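\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\xL}{x_{\mathbf L}}
\newcommand{\cL}{c_{\mathbf L}}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of positivity for quasi-cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilson's positivity theorem for quasi-cluster algebras. It covers punctured surfaces, every initial tagged quasi-triangulation and every multi-lamination. In the universal cover, the exchange relations of the quadrilateral, the punctured digon and the M\"obius strip are identities between $2\times2$ determinants. We show that they can always be applied so that one divides only by a monomial in the initial cluster. No earlier positivity theorem or expansion formula is used, and the orientable case is proved at the same time.
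\end{abstract}

\tableofcontents

\section{Introduction}

A \textit{cluster structure} on a ring produces generators recursively. One starts with a \textit{cluster} $\mathbf x=(x_1,\ldots,x_n)$ and repeatedly replaces one of its members by means of an exchange relation $x_kx_k'=P_k$. For their cluster algebras, Fomin and Zelevinsky \cite{FZ} proved that all the resulting \textit{cluster variables} are Laurent polynomials in $\mathbf x$, and conjectured that the coefficients are non-negative. This is now a theorem \cite{LS,GHKK}. Lam and Pylyavskyy \cite{LP} raised the same question for their Laurent phenomenon algebras, in which $P_k$ need not be a binomial.

Surfaces supply examples of both kinds. An orientable marked surface has a cluster algebra whose variables are lambda lengths of tagged arcs and whose coefficients come from laminations \cite{FST,FT}. Positivity in that setting is due to Musiker, Schiffler and Williams \cite{MSW}. On a non-orientable surface one-sided closed curves also give variables, and one obtains the \textit{quasi-cluster algebras} of Dupont and Palesi \cite{DP}. Wilson added punctures and laminations to their construction \cite{W1}, and then proved the following in \cite{W2}.

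\medskip
\noindent\textbf{Main Theorem.} \textit{Let $(S,M)$ be a bordered surface, orientable or not, and let $\mathbf L$ be a multi-lamination. Let $T$ be any quasi-triangulation, with cluster $\mathbf x$. Then every cluster variable of $\mathcal A_{\mathbf L}(S,M)$ is a Laurent polynomial in $\mathbf x$ whose coefficients are polynomials in the frozen variables with non-negative integer coefficients.}
\medskip

The proof in \cite{W2} starts from the snake graph formulae of \cite{MSW} on the orientable double cover. It treats one-sided closed curves by a bijection between matchings, extends the formulae to principal laminations, corrects for laminations that do not lift to principal ones, and finally develops a separation of additions formula. Gilbert, Philbin and Wright \cite{GPW} have since given matrix formulae in the style of \cite{FG,MW}. These concern unpunctured surfaces and are derived from Wilson's graphs.

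Our proof needs none of these steps. Write $[p,q]$ for the lambda length between two ideal vertices of the universal cover, and $p^*$ for a notched end at $p$. We use three formulae:
\begin{gather*}
[p,q]=\frac{[p,a][q,b]+[p,b][q,a]}{[a,b]},\\[1mm]
[p^*,z]=\frac{t\,[b,z]+t'\,[gb,z]}{[p,b]},\qquad
\xL(\alpha)=\frac{t\,[ga,b]+t'\,[a,gb]}{[a,b]}.
\end{gather*}
Here $t$ and $t'$ are monomials in the coefficient variables, and $g$ is the deck transformation around the puncture $p$, or along the one-sided closed curve $\alpha$. The point is that each denominator can be chosen to be an edge of the initial triangulation. Moreover the end $z$ may itself be notched, so doubly notched arcs need no further identity. The laminations only ever contribute monomials, which we do not have to compute. We obtain a positive recursion rather than the closed sums over matchings of \cite{W2}.

The ingredients have a history. Lambda lengths and the Ptolemy relation are Penner's \cite{Pen}, and decorating a hole by an eigenline of its holonomy comes from Fock and Goncharov \cite{FG}. Unfolding an arc into a polygon, and reducing by a change of tags, are both used in \cite{MSW}. The second formula is the digon relation of \cite{FT} for an immersed digon. Mandel and Qin \cite{MQ} apply that relation in covers to rewrite notched arcs; see also the skein relations of \cite{RY,BKK}. The third formula is a skein relation of the kind found in \cite{DP}. Closest in method is the work of Pilaud, Reading and Schroll \cite{PRS} on orientable surfaces, who prove a poset formula by lifting the hyperbolic metric to a cover and using exchange relations there. What we add is the choice of configurations in Section~\ref{sec:exp}, and the observation that it suffices for the whole theorem.

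In Section~\ref{sec:def} we recall the construction of the algebra from \cite{FT,W1} and express it through vectors in $\mathbb R^2$. Section~\ref{sec:id} contains the three identities, and Section~\ref{sec:exp} applies them to each kind of quasi-arc. Section~\ref{sec:pos} completes the proof by checking the exponents of the frozen variables. Nothing from \cite{W2} is used.

\section{Quasi-cluster algebras}\label{sec:def}

\subsection{Quasi-triangulations and flips}

Let $S$ be a compact connected surface and $M$ a non-empty finite set of marked points meeting every boundary component. Interior marked points are \textit{punctures}. Let $M_1$ denote the M\"obius strip with one marked point, on its boundary. As in \cite{W1}, we call $(S,M)$ a \textbf{\textit{bordered surface}} unless it is one of the following: an unpunctured monogon, digon or triangle, a once-punctured monogon, $M_1$, a sphere with at most three punctures, a projective plane with at most two, or a Klein bottle with one.

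\begin{defn}
A \textbf{\textit{quasi-arc}} is a tagged arc or a simple one-sided closed curve, up to isotopy. Each end of a tagged arc is \textit{plain} or \textit{notched}; ends on $\partial S$ are plain, and the two ends of a loop agree. Compatibility of tagged arcs is as in \cite{FST}. A one-sided closed curve is compatible with the quasi-arcs disjoint from it, and with the unique arc inside any copy of $M_1$ that contains it and is cut out by an arc. A \textbf{\textit{quasi-triangulation}} is a maximal set of compatible quasi-arcs, none of which cuts out a once-punctured monogon or a copy of $M_1$.
\end{defn}

We recall the following topological facts from \cite[Section 3]{W1}. Every member of a quasi-triangulation $T$ can be \textit{flipped} to a unique other quasi-arc. At each puncture, either all ends of $T$ have the same tag, or there are exactly two ends, belonging to arcs $\delta,\delta'$ that differ only in their tags there. Each one-sided closed curve $\alpha\in T$ meets exactly one arc $\beta\in T$, and the two lie in a copy of $M_1$. Now modify $T$ as follows:
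\begin{itemize}
\item for each pair $\delta,\delta'$, replace $\delta'$ by the loop enclosing the pair in a once-punctured monogon;
\item for each pair $\alpha,\beta$, replace $\alpha$ by the loop enclosing the pair in $M_1$;
\item forget all tags.
\end{itemize}
The result is an ideal triangulation $\Delta$, that is, it cuts $S$ into triangles. (In \cite{W1} it is $\alpha$ that is kept instead of $\beta$. Cutting $M_1$ along $\beta$ gives a triangle.) We call the new arcs of $\Delta$ \textit{enclosing loops}.

\subsection{Quasi-cluster algebras with arbitrary coefficients}

This subsection follows \cite[Chapters 8--10, 14, 15]{FT} and \cite[Sections 5, 6]{W1}.

A \textit{decorated structure} is a hyperbolic structure with geodesic boundary in which each marked point is a cusp, except that a puncture may instead be opened into an oriented closed boundary geodesic $C$. It comes with a horocycle at each cusp and a base point on each $C$. Fix a direction of rotation about every puncture $o$. If $o$ is a cusp, put $\lambda(o)=1$. Otherwise put $\lambda(o)=e^{\pm\ell(C)/2}$, where $\ell$ is length and the sign is $+$ when $C$ is oriented in the fixed direction.

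Each puncture has a \textit{plain} and a \textit{conjugate} horocycle.
\begin{itemize}
\item At a cusp the plain horocycle is the given one. If its length is $h$, the conjugate horocycle is the one of length $1/h$.
\item At an opened puncture, lift $C$ and its base point to the hyperbolic plane $\HH$. The plain horocycle passes through the lifted base point and is centred at the forward end of the lifted geodesic. The conjugate horocycle is centred at the backward end, at signed distance $2\log|\lambda(o)-\lambda(o)^{-1}|$ from the plain one.
\end{itemize}

Replace every puncture by a boundary circle with a base point, and for each tagged arc $\gamma$ fix a representative on this opened surface. Lift it to the universal cover, and at each end take the plain or the conjugate horocycle, according as the end is plain or notched. If these are at signed distance $d$, the \textit{lambda length} of $\gamma$ is $\lambda(\gamma)=e^{d/2}$. Boundary segments are treated as plain arcs. For a one-sided closed curve, $\lambda(\alpha)=2\sinh(\ell(\alpha)/2)$, where $\ell(\alpha)$ is the length of its geodesic representative.

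Let $\mathbf L=\{L_1,\ldots,L_m\}$ be a multi-lamination, with frozen variables $y_1,\ldots,y_m$. By a \textit{$y$-monomial} we mean a product $\prod_j y_j^{k_j/2}$ with $k_j\in\mathbb Z$. The \textit{tropical lambda length} $\cL$ of a quasi-arc, boundary segment or puncture is the $y$-monomial in which $-k_j$ is its transverse measure with respect to $L_j$, taken on the opened surface. The values of these integers will not matter.

\begin{defn}
The \textbf{\textit{laminated Teichm\"uller space}} $\mathcal T$ consists of the decorated structures together with positive values of $y_1,\ldots,y_m$, subject to $\lambda(o)=\cL(o)$ for each puncture $o$. The \textbf{\textit{laminated lambda length}} of $\gamma$ is the function
\[
\xL(\gamma)=\lambda(\gamma)/\cL(\gamma)
\]
on $\mathcal T$. It does not depend on the representative of $\gamma$. The \textbf{\textit{quasi-cluster algebra}} $\mathcal A_{\mathbf L}(S,M)$ has initial cluster $\mathbf x=(x_1,\ldots,x_n)=(\xL(\tau))_{\tau\in T}$. Its \textbf{\textit{cluster variables}} are the $\xL(\gamma)$ with $\gamma$ in a quasi-triangulation obtained from $T$ by flips.
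\end{defn}

The laminated lambda lengths of the boundary segments are either further frozen variables, the \textit{boundary variables}, or are set equal to $1$. Our proof allows both conventions. The $x_i$ and the frozen variables are algebraically independent \cite[Section 5]{W1}.

When $\gamma$ flips to $\gamma'$, the exchange relation gives $\xL(\gamma)\xL(\gamma')$ as
\begin{enumerate}
\item[1)] $s\,ac+s'\,bd$, for the diagonals of a quadrilateral with sides $a,b,c,d$;
\item[2)] $s\,a+s'\,b$, in a once-punctured digon with sides $a,b$;
\item[3)] $s\,a+s'\,b$, when an arc is exchanged with the one-sided closed curve $\alpha$ of a M\"obius strip with sides $a,b$;
\item[4)] $s\,e^2+s'\,ab$, when the arc meeting $\alpha$ is flipped in such a strip, where $e$ is the variable exchanged with $\xL(\alpha)$ in 3).
\end{enumerate}
Here a side stands for its laminated lambda length, which for an enclosing loop is the product of the two variables enclosed. In each relation $s$ and $s'$ are coprime monomials in $\mathbb Z[y_1,\ldots,y_m]$; this says that $\cL$ satisfies the tropical form of the relation. See \cite[Chapters 14, 15]{FT} and \cite[Section 6]{W1}. We use this list only in Section~\ref{sec:pos}.

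\subsection{The universal cover}

Fix one \textit{reference structure}, in which all punctures are cusps. It identifies the universal cover of $S\setminus M$ with a convex subset of $\HH$. Let $\Gamma$ be the deck group, and call the ideal points above $M$ \textit{vertices}. An arc lifts to geodesics $pq$ joining distinct vertices. If $p$ lies above a puncture, its stabiliser in $\Gamma$ is generated by a parabolic element $g_p$.

In an arbitrary decorated structure, a vertex $p$ becomes either an ideal point or a boundary geodesic of the universal cover. Let $I_p\subset\partial\HH$ be that point, or the closed interval cut off by that geodesic. The sets $I_p$ are pairwise disjoint. Their cyclic order is determined by the topology, so it is that of the vertices.

Isometries of $\HH$ are real matrices of determinant $\pm1$, up to sign, with determinant $-1$ for those reversing orientation. Horocycles correspond equivariantly to non-zero vectors of $\mathbb R^2$ up to sign, with $(r,0)$ giving the line at height $r^2$ in the upper half-plane. The \textit{centre} of $u$ is the point $\mathbb Ru$ of $\mathbb{RP}^1=\partial\HH$. If the horocycles of $u$ and $w$ have distinct centres and signed distance $d$, then
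\[
e^{d/2}=[u,w]:=|\det(u,w)|,
\]
as one sees by moving them to $(1,0)$ and $(0,r)$.

For each vertex $p$ above a puncture, fix a lift of the base point on the corresponding lifted circle. Each point of $\mathcal T$ then gives a vector $v_p$ for the plain horocycle at every vertex $p$, and a vector $v_p^*$ for the conjugate horocycle if $p$ lies above a puncture. It also gives a matrix for each $g\in\Gamma$, which we again call $g$. We write $\doteq$ for equality up to a $y$-monomial that is the same throughout $\mathcal T$ (and up to sign, for vectors).

\begin{lem}\label{lem:model}
The following hold on $\mathcal T$.
\begin{enumerate}
\item[(a)] Let $p$ lie above a puncture. Put $v=v_p$ and $v^*=v_p^*$, and take $g=g_p$ with positive trace. There is a $y$-monomial $t$ such that $gv=tv$, $gv^*=t^{-1}v^*$ and, for all $w\in\mathbb R^2$,
\[
gw-tw=\pm\det(v,w)\,v^*,\qquad gw-t^{-1}w=\pm\det(v^*,w)\,v.
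\]
\item[(b)] The centres of $v_p$ and $v_p^*$ lie in $I_p$. For $g\in\Gamma$ we have $gv_p\doteq v_{gp}$ and $gv_p^*\doteq v_{gp}^*$.
\item[(c)] If a tagged arc or boundary segment $\gamma$ lifts to $pq$, then $\xL(\gamma)\doteq[v_p,v_q]$, with a star added at each notched end. If $g\in\Gamma$ represents a one-sided closed curve $\alpha$, then $\xL(\alpha)\doteq|\tr g|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $o$ be the puncture. Put $t=\lambda(o)$ if $g_p$ turns in the fixed direction about $o$, and $t=\lambda(o)^{-1}$ otherwise. This is a $y$-monomial, since $\lambda(o)=\cL(o)$. By the definition of the two horocycles, there are coordinates in which $v=(1,0)$ and
\[
g=\begin{pmatrix}1&\pm h\\0&1\end{pmatrix},\quad v^*=(h,0)
\qquad\text{or}\qquad
g=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad v^*=(0,t-t^{-1}),
\]
according as $o$ is a cusp (so that $t=1$) or is opened. The four identities can be read off in both cases.

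(b) The first statement holds by construction. Two lifts of a base point to the same lifted circle differ by a power of the generator of its stabiliser, so the second follows from (a).

(c) By (b), the choice of lifted base points changes $[v_p,v_q]$ only by a $y$-monomial, as does division by $\cL$. A glide reflection of length $\ell$ is conjugate to $\pm\operatorname{diag}(e^{\ell/2},-e^{-\ell/2})$, so $|\tr g|=\lambda(\alpha)$.
\end{proof}

\begin{rmk}
In \cite{FT,W1} the distance $d$ is first measured for representatives that twist far enough around the openings. The definition is then extended by the rule that a twist multiplies $\lambda$ by $\lambda(o)^{\pm1}$ for each end at $o$. By (a), the distance in the universal cover obeys the same rule, so the two descriptions agree.
\end{rmk}

\section{Exchange relations for vectors}\label{sec:id}

Non-zero vectors are \textit{in cyclic order} if their centres are met in that order on one circuit of $\mathbb{RP}^1$, in either direction. Consecutive centres may coincide. The three parts of the next lemma correspond to the flips 1), 2) and 3), but require nothing to be embedded in the surface.

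\begin{lem}\label{lem:id}
\leavevmode
\begin{enumerate}
\item[(1)] If $u_1,u_2,u_3,u_4$ are in cyclic order, then
\[
[u_1,u_3][u_2,u_4]=[u_1,u_2][u_3,u_4]+[u_1,u_4][u_2,u_3].
\]
\item[(2)] Let $g,t,v,v^*$ be as in Lemma~\ref{lem:model}(a). If $v,u,z,gu$ are in cyclic order and $[v,u]\neq0$, then
\[
[v,u][v^*,z]=t\,[u,z]+[gu,z].
\]
\item[(3)] Let $\det g=-1$. If $u,gw,gu,w$ are in cyclic order and $[u,w]\neq0$, then
\[
[u,w]\,|\tr g|=[gu,w]+[u,gw].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose signs so that the vectors lie in order in a half-plane. Then the $\det(u_i,u_j)$ with $i<j$ are all non-negative or all non-positive, and the claim is the Pl\"ucker relation.

(2) Since $\det(v,gu)=t^{-1}\det(v,u)$, the vectors $u$ and $gu$ lie on the same side of the line $\mathbb Rv$. The cyclic order therefore gives $\pm z=Au+B\,gu$ with $A,B\geq0$. Hence $\det(gu,z)\det(u,z)\leq0$, and there is no cancellation on the left of
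\[
\det(gu,z)-t\det(u,z)=\det(gu-tu,z)=\pm\det(v,u)\det(v^*,z).
\]

(3) Change the sign of $w$ if necessary, so that
\[
gu=\varepsilon(Au+Bw),\qquad gw=\varepsilon'(Cu+Dw)
\]
with $A,B,C,D\geq0$ and $\varepsilon,\varepsilon'=\pm1$, and so that $gw$ comes before $gu$ on the way from $u$ to $w$. The latter means $AD-BC\leq0$. As $\varepsilon\varepsilon'(AD-BC)=\det g=-1$, we get $\varepsilon=\varepsilon'$. Thus $|\tr g|=A+D$, while $[gu,w]=A[u,w]$ and $[u,gw]=D[u,w]$.
\end{proof}

\section{Expansions with respect to any quasi-triangulation}\label{sec:exp}

Let $\PP$ be the set of functions on $\mathcal T$ that are polynomials, with non-negative integer coefficients, in the $x_i^{\pm1}$, the $y_j^{\pm1/2}$ and the boundary variables. A \textit{unit} is the product of a $y$-monomial and a Laurent monomial in $\mathbf x$. The set $\PP$ is closed under sums, products and division by units. We shall show that $\xL(\gamma)\in\PP$ for every quasi-arc $\gamma$.

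Lemma~\ref{lem:model} is unchanged if, at one puncture, we interchange the tags plain and notched, and interchange $v_p$ with $v_p^*$ and $t$ with $t^{-1}$ at all vertices above it. This section uses nothing about lengths beyond that lemma. So we may assume that $T$ is plain at every puncture where it has only one kind of tag. We name each pair $\delta,\delta'$ so that $\delta$ is plain; the $\delta'$ are then the only arcs of $T$ with a notch.

The lifts of the arcs of $\Delta$ are called \textit{inner edges}. Together with the lifts of the boundary segments they are the \textit{edges} of a tiling of the universal cover by ideal triangles. A geodesic between two vertices crosses finitely many edges, and a complete geodesic in the cover that crosses none is itself an edge. All choices of edges below are made in the reference structure, so they do not depend on the point of $\mathcal T$.

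We abbreviate $[v_p,v_q]$ to $[p,q]$, $[v_p^*,v_q]$ to $[p^*,q]$, and so on. Suppose that $p$ lies above a puncture, $g=g_p$, and $b\neq p$ is a vertex. Since $gv_b\doteq v_{gb}$, Lemma~\ref{lem:id}(2) provides $y$-monomials $t,t'$ with
\begin{equation}\label{eq:digon}
[p,b]\,[p^*,z]=t\,[b,z]+t'\,[gb,z]
\end{equation}
for every vector $z$ such that $v_p,v_b,z,v_{gb}$ are in cyclic order.

\subsection{Plain arcs}

\begin{lem}\label{lem:unit}
If $pq$ is an inner edge, then $[p,q]$ is a unit.
\end{lem}

\begin{proof}
For a lift of a plain arc of $T$ this is Lemma~\ref{lem:model}(c). It remains to consider the enclosing loops.

A lift of the loop enclosing $\delta,\delta'$ joins vertices $b$ and $g_rb$, where $r$ lies above the enclosed puncture and $rb$ is a lift of $\delta$. Applying \eqref{eq:digon} at $r$ with $z=v_b$ gives
\[
[b,g_rb]\doteq[r,b][r^*,b]\doteq\xL(\delta)\xL(\delta').
\]

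A lift of the loop enclosing $\alpha,\beta$ joins vertices $a$ and $g^2a$, where $g$ represents $\alpha$ and the geodesic from $a$ to $ga$ is a lift of $\beta$. Since $\det g=-1$, we have $g^2=(\tr g)\,g+1$, and so
\[
[a,g^2a]\doteq|\tr g|\,[a,ga]\doteq\xL(\alpha)\xL(\beta).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:plain}
For all vertices $p$ and $q$ we have $[p,q]\in\PP$.
\end{prop}

\begin{proof}
As $[p,p]=0$, assume $p\neq q$, and induct on the number of edges crossed by $pq$. If there are none, then $pq$ is an edge, and Lemma~\ref{lem:unit} or, for a boundary edge, Lemma~\ref{lem:model}(c) applies. Otherwise $pq$ crosses an inner edge $ab$, and Lemma~\ref{lem:id}(1) gives
\[
[a,b]\,[p,q]=[p,a][q,b]+[p,b][q,a].
\]
An edge that crosses a side of the quadrilateral $paqb$ crosses one of its diagonals. It cannot cross the edge $ab$, so it crosses $pq$. Since $ab$ crosses $pq$ but none of the sides, each side crosses fewer edges than $pq$. So the right-hand side lies in $\PP$, and $[a,b]$ is a unit.
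\end{proof}

\subsection{Singly notched arcs}

\begin{prop}\label{prop:single}
If $p$ lies above a puncture and $q\neq p$ is a vertex, then $[p^*,q]\in\PP$.
\end{prop}

\begin{proof}
Choose coordinates for the reference structure in which $p=\infty$ and $g=g_p$ is translation by $1$. Take an edge $pb$; it is inner. After translating it by a power of $g$ we have $b\leq q<b+1=gb$. So \eqref{eq:digon} applies with $z=v_q$:
\[
[p,b]\,[p^*,q]=t\,[b,q]+t'\,[gb,q].
\]
Now use Proposition~\ref{prop:plain} and Lemma~\ref{lem:unit}.
\end{proof}

\subsection{Doubly notched arcs}

\begin{prop}\label{prop:double}
If $p\neq q$ are vertices above punctures, possibly the same puncture, then $[p^*,q^*]\in\PP$.
\end{prop}

\begin{proof}
We claim that, after possibly interchanging $p$ and $q$, there is an edge $pb$ with $b\notin\langle g_p\rangle q$. If $pq$ is not an edge then neither are its translates, and any edge at $p$ will do. If $pq$ is an edge, take a triangle $pqb$ of the tiling. Were both $b\in\langle g_p\rangle q$ and $b\in\langle g_q\rangle p$, all three sides of this triangle would lie above one arc of $\Delta$. An arc has only two sides, so the claim follows.

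Use the coordinates of the previous proof. After a translation we now have strict inequalities $b<q<gb$. So the whole of $I_q$ lies between $I_b$ and $I_{gb}$, and \eqref{eq:digon} applies with $z=v_q^*$:
\[
[p,b]\,[p^*,q^*]=t\,[b,q^*]+t'\,[gb,q^*].
\]
Both $b$ and $gb$ differ from $q$, so Proposition~\ref{prop:single} and Lemma~\ref{lem:unit} finish the proof.
\end{proof}

\begin{rmk}
This includes the case in which the underlying plain arc belongs to $T$. In \cite{MSW,W2} that case has a separate formula, with negative terms that must be shown to cancel.
\end{rmk}

\subsection{One-sided closed curves}

\begin{prop}\label{prop:closed}
For every one-sided closed curve $\alpha$ we have $\xL(\alpha)\in\PP$.
\end{prop}

\begin{proof}
Let $g\in\Gamma$ represent $\alpha$. In suitable coordinates for the reference structure, $g$ is the glide reflection $\zeta\mapsto-k\bar\zeta$ with $k>1$. Its axis, from $0$ to $\infty$, covers a closed geodesic and so is not an edge. It therefore crosses an inner edge $ab$, with $a<0<b$.

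The image of this edge has endpoints $gb<0<ga$. Edges do not cross, so the real intervals $(a,b)$ and $(gb,ga)$ are nested. The second is $k$ times as long as the first, whence
\[
gb\leq a<b\leq ga.
\]
Thus $v_a,gv_b,gv_a,v_b$ are in cyclic order. By Lemma~\ref{lem:id}(3) and Lemma~\ref{lem:model}(b),(c), there are $y$-monomials $t,t'$ with
\[
[a,b]\,\xL(\alpha)=t\,[ga,b]+t'\,[a,gb].
\]
Again Proposition~\ref{prop:plain} and Lemma~\ref{lem:unit} apply.
\end{proof}

\begin{exmp}
Take the M\"obius strip with three marked points on its boundary, and $\mathbf L=\emptyset$. Its universal cover is a strip with vertices $p_i$ $(i\in\mathbb Z)$ on alternate sides, and $gp_i=p_{i+3}$. Triangulate by the zig-zag $p_ip_{i+1}$. Put $x_i=[p_i,p_{i+1}]$, and let $b_i=[p_i,p_{i+2}]$ be the boundary variables, with indices modulo $3$. Proposition~\ref{prop:closed} and two steps of Proposition~\ref{prop:plain} give
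\begin{align*}
x_1\,\xL(\alpha)&=b_2+[p_1,p_5],\\
x_2\,[p_1,p_5]&=b_1[p_2,p_5]+x_1b_3,\\
x_3\,[p_2,p_5]&=b_2b_3+x_1x_2.
\end{align*}
Hence
\[
\xL(\alpha)=\frac{b_1b_2b_3+b_1x_1x_2+b_2x_2x_3+b_3x_3x_1}{x_1x_2x_3}.
\]
\end{exmp}

\section{Positivity with arbitrary coefficients}\label{sec:pos}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:model}(c) and Propositions~\ref{prop:plain}, \ref{prop:single}, \ref{prop:double} and~\ref{prop:closed}, every cluster variable $X$ lies in $\PP$. So $X$ is a Laurent polynomial in $\mathbf x$ with non-negative coefficients. It remains to see that the exponents of the $y_j$, so far only known to lie in $\frac12\mathbb Z$, are non-negative integers.

Call a non-zero polynomial in $\mathbf x$ and the frozen variables \textit{reduced} if its coefficients are non-negative integers and no $y_j$ divides it. Products of reduced polynomials are reduced. So is $sf+s'f'$, whenever $f,f'$ are reduced and $s,s'$ are coprime monomials in $\mathbb Z[y_1,\ldots,y_m]$. Quotients of reduced polynomials are therefore closed under multiplication, division and $(F,F')\mapsto sF+s'F'$. The relations 1)--4) use only these operations. By induction on the number of flips, $X=f/f'$ with $f$ and $f'$ reduced.

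Algebraic independence persists when each $y_j$ is replaced by its square root, so $f'X=f$ is an identity of Laurent polynomials. Fix $j$, and let $X'$ be the sum of the terms of $X$ in which $y_j$ has a non-integer exponent. Then $f'X'=0$, so $X'=0$. Finally, the lowest exponent of $y_j$ is additive on products. It is $0$ for $f$ and for $f'$, and hence it is $0$ for $X$.
\end{proof}

\end{document}
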